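\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Gbb}{\mathbb{G}}
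\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\ofrak}{\mathfrak{o}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xmod}{\Xfrak^{\mathrm{mod}}_{n,K}}
\newcommand{\Vsp}{V^{\mathrm{sp}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Algebraic families and tori]{Algebraic families and tori in the analytic Emerton--Gee stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be an extension of degree $d$. The stack of $(\varphi,\Gamma_K)$-modules of rank one has a factor $\Gbb_m$, and the categorical $p$-adic local Langlands correspondence for $GL_1$ becomes an equivalence once this factor is made algebraic. We study what happens in rank $n\geq 2$. First, we show, with no de Rham hypothesis, that every family over an algebraic variety in the sense of Mikami is generically built from constant families by unramified twists, extensions and modifications. Second, we construct an \'etale chart of the analytic Emerton--Gee stack which consists of irreducible modules and is the product of a polydisc and a full torus of dimension $1+dn(n-1)/2$. In particular, irreducible Galois representations with fixed determinant and Sen weights can move in a torus of dimension $dn(n-1)/2$. Third, we prove that the modified stack proposed by Mikami has no smooth algebraic-affinoid atlas for any $n\geq 2$.
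\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
Fix an extension $K/\Qp$ of finite degree $d$. We write $\Xfrak_{n,K}$ for the analytic Emerton--Gee stack. It classifies $(\varphi,\Gamma_K)$-modules of rank $n$ over the Robba ring, which are the same as $G_K$-equivariant vector bundles on the Fargues--Fontaine curve. Emerton--Gee--Hellmann predict a functor from locally analytic representations of $GL_n(K)$ to sheaves on $\Xfrak_{n,K}$, and observe that it should fail to be fully faithful (\cite[Conjecture 6.2.4, Remark 6.2.9]{EGH}).

In rank one the remedy is known. By \cite[Theorem 6.2.14]{KPX},
\begin{equation}\label{eq:rank one}
\Xfrak_{1,K}\cong[(\mathcal{W}\times\Gbb_m^{\an})/\Gbb_m^{\an}],
\end{equation}
where $\mathcal{W}$ is the $d$-dimensional space of characters of $\Ocal_K^\times$. Rodrigues Jacinto--Rodr\'{\i}guez Camargo replace $\Gbb_m^{\an}$ by the algebraic group $\Gbb_m$ and obtain an equivalence of categories (\cite[Theorem 4.4.4]{RJRC}).

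To extend this to higher rank, Mikami studied families of $(\varphi,\Gamma_K)$-modules over \emph{algebraic-affinoid} algebras, that is, finitely generated algebras over affinoid algebras. He proposed their moduli stack $\Xmod$ as a candidate for the modified stack (\cite{Mik24,Mik26a}). In \cite{Mik26a} he classifies such families in two cases: those of rank one, and the de Rham ones, for which he extends the monodromy theorem of Berger--Colmez \cite{BC}. In \cite{Mik26b} he proves that $\Xfrak_{n,K}$ itself is an Artin stack. Three questions remain for $n\geq2$.
\begin{enumerate}
\item[(a)] What are the algebraic-affinoid families which are not de Rham?
\item[(b)] What takes the place of the factor $\Gbb_m^{\an}$ in \eqref{eq:rank one}?
\item[(c)] Is $\Xmod$ an Artin stack?
\end{enumerate}

\subsection{Statements of the main results}

\subsubsection{The structure of algebraic families}
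There are three evident ways to introduce algebraic parameters. One can form the unramified twist $V(a)$, in which Frobenius is multiplied by a unit $a$. One can vary an extension class, as in the trianguline families of \cite{Che}. One can also vary a lattice in $V[1/t]$, as happens when a Hodge filtration moves. Generically there is no other way.

\begin{theorem}[Theorem~\ref{thm:structure}]\label{thm:A}
Let $A$ be a finitely generated algebra over an affinoid algebra $R$, and let $V$ be a family of $(\varphi,\Gamma_K)$-modules over $A$.
\begin{enumerate}
\item On a connected component of a geometric fibre of $\Spec A\to\Spec R$, the Jordan--H\"older factors of $V_x[1/t]$ are independent of $x$ up to unramified twists.
\item Suppose that $R\subset A$ are domains. Then there are a domain $A'$ \'etale over $A$, a subalgebra $R'\subset A'$ \'etale over $R$, and a filtration of $V_{A'}$ with
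$$(\gr_iV_{A'})[1/t]\cong (W_i\otimes_{R'}A')(a_i)[1/t]$$
for some families $W_i$ over $R'$ and some $a_i\in A'^{\times}$.
\end{enumerate}
\end{theorem}

If $\Spec A$ is an algebraic variety, then $R'$ is a finite extension of $\Qp$ and the $W_i$ are constant. For general $R$, we do not describe how the $W_i$ degenerate along the boundary of $\Spec R'$.

\subsubsection{Tori of irreducible modules}
Theorem~\ref{thm:A} suggests that a general point of $\Xfrak_{n,K}$ lies on only one torus, that of its unramified twists. Our main theorem shows that this is far from true. Put $N=dn(n-1)/2$.

\begin{theorem}[Theorem~\ref{thm:tori}]\label{thm:B}
For every $K$ and every $n\geq 2$ there is, over a finite extension of $\Qp$, a family $\Vcal$ of $(\varphi,\Gamma_K)$-modules of rank $n$ over
$$\Ball^{dn+N}\times(\Gbb_m^{\an})^{N+1},$$
where $\Ball^{dn+N}$ is a closed polydisc, with the following properties.
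\begin{enumerate}
\item At every classical point the fibre is absolutely irreducible and the Kodaira--Spencer map is bijective.
\item For a fixed point of the polydisc, the fibres are pairwise non-isomorphic, even after inverting $t$, and have the same Sen polynomial.
\item For a fixed point of the polydisc, the fibres over a subtorus of dimension $N$ have the same determinant and come from absolutely irreducible representations of $G_K$.
\end{enumerate}
\end{theorem}

By (1), the morphism
$$[(\Ball^{dn+N}\times(\Gbb_m^{\an})^{N+1})/\Gbb_m^{\an}]\to\Xfrak_{n,K}$$
is \'etale; we do not claim that it is injective. This is an analog of \eqref{eq:rank one} over an open substack in higher rank. The tori have the same dimension as the potentially crystalline loci of regular weight, but they fill an open set. To our knowledge, no such family was known, even for $GL_2(\Qp)$.

The idea is to cut the curve and glue it back differently. We start from a sum $\bigoplus D_i$ of characters whose Sen weights are far apart. Outside a union of small discs, the differential operator $\nabla$ is invertible on $D_i\otimes D_j^{-1}$. Hence every nearby module splits there into line bundles, even when it is irreducible. The group $\Ext^1(D_j,D_i)$ turns out to be concentrated on exactly $d$ orbits of discs under $\Gamma_K$. Each of the resulting $N$ orbits provides two coordinates. One is the residue of a line bundle around a disc. The other is a scalar by which we reglue this line bundle, and it ranges over all of $\Gbb_m$.

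\subsubsection{The modified stack}
The gluing maps of $\Vcal$ are Laurent polynomials on the torus, so $\Vcal$ is algebraic locally on the curve. By Theorem~\ref{thm:A} it is nevertheless not an algebraic family in the sense of \cite{Mik24,Mik26a}. The absence of such families has the following consequence.

\begin{theorem}[Corollary~\ref{cor:no atlas}]\label{thm:C}
For every $K$ and every $n\geq2$, the stack $\Xmod$, formed with the analytic or the \'etale topology, has no smooth atlas by algebraic-affinoid spaces.
\end{theorem}

Thus the representability theorem of \cite{Mik26b} extends to $\Xmod$ only for $n=1$. This does not contradict the conjecture of \cite{EGH}. It suggests that the modified stack should be defined by a condition which is local on the curve.

\subsubsection{Sources of the methods}
The proof of Theorem~\ref{thm:A} starts from the local finiteness of the $\Gamma_K$-action, which is due to Mikami (\cite[Proposition 1.51]{Mik24}). It resembles the use of finite algebras in \cite{WE}. The splitting of a differential equation with a large parameter away from its turning points is classical (\cite{Was}); for $p$-adic decomposition theorems see \cite{DR}. Our basic estimate is a relative of the invertibility of $\gamma-1$ on the kernel of $\psi$ (\cite{CC}, \cite[Theorem 3.1.1]{KPX}). The regluing is modelled on the Fenchel--Nielsen twist flows on character varieties (\cite{Gol}).

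\subsection{Outline of the paper}
Section 1 recalls the definition of a family and proves Theorem~\ref{thm:A}. Section 2 introduces the discs, localizes extension classes on them, and computes residues. Section 3 constructs the tori. Section 4 proves Theorem~\ref{thm:C}.

\subsection{Convention}
\begin{itemize}
\item Intervals $I\subset(0,\infty)$ are closed and have rational endpoints.
\item We normalize $|p|=p^{-1}$. Reduced affinoids carry the supremum norm unless another norm is specified.
\item \emph{Horizontal} means killed by, or commuting with, the operator $\nabla$ below.
\end{itemize}

\subsection{Notation}
We write $K_0$ for the maximal unramified subfield of $K$, and put $f=[K_0:\Qp]$, $q=p^f$, $\phi=\varphi^f$ and $\Gamma=\Gamma_K$. The cyclotomic character is $\chi$. For $I$ close to $0$, let $B^I$ be the imperfect period ring denoted by $B^I_{K,0}$ in \cite{Mik26a}. We use the following standard facts (\cite{Ber}, \cite[2.2]{KPX}).
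\begin{itemize}
\item $B^I$ is the ring of functions on a closed annulus with coordinate $\varpi$ over a finite unramified extension $K_0'/K_0$, and $(K_0')^\Gamma=K_0$.
\item The map $\phi\colon B^I\to B^{I/q}$ satisfies $|\phi(\varpi)/\varpi^q-1|<1$, and
$$B^{I/q}=\bigoplus_{0\leq\nu<q}[\varepsilon]^\nu\phi(B^I).$$
Here $\phi[\varepsilon]=[\varepsilon]^q$ and $\gamma[\varepsilon]=[\varepsilon]^{\chi(\gamma)}$.
\item The function $t=\log[\varepsilon]$ is \'etale. It is a unit in $B^I$ if $I\cap p^\Zbb=\emptyset$.
\item A continuous semilinear action of $\Gamma$ on a finite module over an affinoid algebra is given near $1$ by $\exp(\log\chi(\gamma)\nabla)$ for a bounded operator $\nabla$. On $B^I$ we have $\nabla=t\,d/dt$.
\end{itemize}
We also use Liu's results \cite{Liu} on a module $D$ over a finite extension of $\Qp$: the cohomology $H^i(D)$ extends Galois cohomology, $H^2(D)$ is dual to $H^0(D^\vee\otimes\chi)$, and $\sum(-1)^i\dim H^i(D)=-d\operatorname{rk}D$.

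\section{The structure of algebraic families}

\subsection{Families of $(\varphi,\Gamma)$-modules}
Let $R$ be an affinoid $K_0$-algebra. For an $R$-algebra $A$ we put $B_A^I=(B^I\hotimes_{K_0}R)\otimes_RA$. We call $A$ \emph{algebraic-affinoid} if it is finitely generated over $R$; then $B_A^I$ is noetherian. A morphism from $A$ to a finitely generated algebra over an affinoid algebra $R'$ is required to map $R$ continuously into a finite $R'$-submodule.

\begin{definition}\label{def:family}
Let $A$ be algebraic-affinoid. A \emph{family over $A$, defined on $(0,s]$}, is a system $V=(V^I)_{I\subset(0,s]}$ of finite projective $B_A^I$-modules, compatible with restriction, with compatible semilinear $\Gamma$-actions and equivariant isomorphisms $\phi^*V^I\cong V^{I/q}$. We require $V^I$ to be a union of $\Gamma$-stable finite $B_R^I$-submodules on which $\Gamma$ acts continuously. Morphisms are taken after shrinking $s$. For $a\in A^\times$, the family $V(a)$ is obtained by replacing $\phi$ with $a\phi$.
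\end{definition}

The ring $B^I\otimes_{\Qp}A$ is a product of $f$ factors, which $\varphi$ permutes cyclically, and $B_A^I$ is one of them. Hence, by \cite[Theorem 0.6, Proposition 1.51]{Mik24}, families over $A$ are the same as the equivariant vector bundles of \cite{Mik26a}. The stack $\Xmod$ is the sheafification of the functor of families of rank $n$.

The Mayer--Vietoris sequence for a union of two intervals is split exact as a sequence of Banach spaces. Therefore \emph{sections and morphisms} glue along intervals for every $R$-algebra $A$, also after inverting $t$. If $A$ is affinoid, \emph{modules} glue as well, by Kiehl's theorem. In that case a family defined on $(0,s]$ amounts to the $\Gamma$-module $V^{[s/q,s]}$ together with an equivariant isomorphism $\phi^*V^{[s,s]}\cong V^{[s/q,s/q]}$.

\subsection{$\Gamma$-modules over a field of coefficients}
Let $k$ be an $R$-algebra which is a field, and put $\Bcal_k^I=B_k^I[1/t]$. Let $\Ccal_k^I$ be the category of finitely generated $\Bcal_k^I$-modules with a semilinear action of the abstract group $\Gamma$.

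\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item If $S\in\Ccal_k^I$ has no proper nonzero $\Gamma$-stable submodule and $\End(S)=k$, then the same holds for $S\otimes_kk'$ over any field extension $k'/k$.
\item The ring $\Bcal_k^I$ has no proper nonzero $\Gamma$-stable ideal, and $(\Bcal_k^I)^\Gamma=k$.
\item The objects of $\Ccal_k^I$ are projective of constant rank. The category is abelian, its objects have finite length, and its Hom spaces are finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the skew group ring $\Bcal_k^I[\Gamma]$, the module $S\otimes_kk'$ is a direct sum of copies of $S$. So its submodules are the $S\otimes_kH$ for $k$-subspaces $H\subset k'$, and $\Hom(S,S\otimes_kk')=k'$. The claim follows.

(2) By (1), we may assume that $R$ is a domain and $k=\Frac R$. An invariant element is killed by $d/dt$, so it lies in $(K_0'\otimes_{K_0}k)^\Gamma=k$.

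Let $J\subset B_R^I$ be the preimage of a nonzero $\Gamma$-stable ideal. It is closed and $t$-saturated, hence stable under $d/dt$. Let $\mathfrak{c}\subset R$ be the ideal generated by the $(\lambda\hotimes1)(J)$ for all continuous linear forms $\lambda\colon B^I\to K_0$. It is nonzero. Consider a closed point of the zero locus of $J$, with image $x\in\Sp R$. The image of $J$ in $B^I_{k(x)}$ is a proper ideal stable under $d/dt$ and $\Gamma$. Since $\Sp B^I_{k(x)}$ is a union of annuli permuted transitively by $\Gamma$, this ideal is zero. Thus $\mathfrak c$ vanishes at $x$. By the Nullstellensatz, $J$ contains a power of $\mathfrak c$, so it generates the unit ideal of $\Bcal_k^I$.

(3) The Fitting ideals of an object are $\Gamma$-stable, so each is $0$ or $(1)$. Hence the object is projective of constant rank. Applying this to quotients shows that stable submodules are finitely generated. Finally, (2) gives $\dim_kM^\Gamma\leq\operatorname{rk}M$ for every object $M$, and we apply this to internal Homs.
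\end{proof}

In particular, restriction to a subinterval and $\phi^*$ are exact, faithful and preserve ranks. Let $\Ccal_k^\dagger$ be the category of compatible systems $(W^I\in\Ccal_k^I)_{I\subset(0,s]}$, up to shrinking $s$. It is again abelian, with objects of finite length and finite-dimensional Hom spaces. A \emph{$(\phi,\Gamma)$-module over $\Bcal_k$} is an object $W\in\Ccal_k^\dagger$ with an isomorphism $\phi^*W\cong W$. From now on $k$ is algebraically closed.

\begin{lemma}\label{lem:stabilize}
Let $S,S'\in\Ccal_k^\dagger$ be simple objects defined on $(0,s]$. For $r$ sufficiently small, $S^{[r,s]}$ is simple, and $S^{[r,s]}\not\cong S'^{[r,s]}$ unless $S\cong S'$.
\end{lemma}

\begin{proof}
The spaces $\Hom(S^{[r,s]},S'^{[r,s]})$ decrease as $r\to0$. They therefore stabilize, to a subspace of $\Hom(S,S')$. So it suffices to show that $S^{[r,s]}$ is eventually semisimple.

Its length does not increase as $r\to0$, so it is eventually constant. From then on, restriction takes composition series to composition series, and hence takes socles into socles. The rank of the socle is then eventually constant too. Thus the socles form a nonzero subobject of $S$, which must be $S$.
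\end{proof}

\begin{lemma}\label{lem:clifford}
Let $W$ be an irreducible $(\phi,\Gamma)$-module over $\Bcal_k$.
\begin{enumerate}
\item In $\Ccal_k^\dagger$ we have $W=\bigoplus_{i\in\Zbb/l}S_i$, where the $S_i$ are simple, pairwise non-isomorphic, and cyclically permuted by $\phi$.
\item For $s$ sufficiently small and then $r$ sufficiently small, $W^{[r,s]}$ is semisimple, and every $(\phi,\Gamma)$-module $W'$ defined on $(0,s]$ with $W'^{[r,s]}\cong W^{[r,s]}$ is isomorphic to $W(a)$ for some $a\in k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a subobject $S\subset W$ in $\Ccal_k^\dagger$, let $\Phi S$ be the image of $\phi^*S$ in $W$. The operation $\Phi$ takes composition series to composition series, so it preserves simplicity. There are only finitely many isomorphism classes of simple subobjects. Hence some simple $S\subset W$ satisfies $\phi^{l*}S\cong S$, and we take $l\geq1$ minimal.

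Then $\phi^{l*}$ induces an injective $k$-linear endomorphism of $\Hom(S,W)$. Replacing $S$ by the image of an eigenvector, we get $\Phi^lS=S$. The $S_i=\Phi^iS$ for $0\leq i<l$ are pairwise non-isomorphic by the minimality of $l$. Their sum is direct and $\Phi$-stable, so it is $W$.

(2) By Lemma~\ref{lem:stabilize}, we can choose $r<s/q$ so that the $S_i$ remain simple and pairwise non-isomorphic on $[r,s/q]$. They are then simple on $[r,s]$ as well. Identify $W'^{[r,s]}$ with $W^{[r,s]}$. The two Frobenius maps $\phi^*W^{[qr,s]}\to W^{[r,s/q]}$ satisfy $\phi'=u\phi$, where $u$ acts on $S_i$ by a scalar $u_i$.

Choose $a$ with $a^l=\prod u_i$, and then $c_i\in k^\times$ with $c_{i+1}u_{i+1}=ac_i$. The automorphism $(c_i)$ intertwines $\phi'$ and $a\phi$. Its Frobenius translates glue to an isomorphism $W'\cong W(a)$.
\end{proof}

\subsection{The structure theorem}
Let $A$ be finitely generated over $R$, and let $V$ be a family over $A$. The next proposition replaces the finiteness of the action of inertia in the de Rham case.

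\begin{proposition}\label{prop:constant}
Fix $I$. For $x\in\Spec(A\otimes_Rk)(k)$, the semisimplification of $V_x^I[1/t]$ in $\Ccal_k^I$ depends only on the connected component containing $x$. Moreover, if $\Omega/k$ is a field extension and $A\to\Omega$ is a map of $R$-algebras, then every simple constituent of $V_\Omega^I[1/t]$ comes from $\Ccal_k^I$.
\end{proposition}

\begin{proof}
Put $A_k=A\otimes_Rk$ and $M=V^I_{A_k}[1/t]$. Choose a $\Gamma$-stable finite $B_R^I$-submodule $V^\circ$ which generates $V^I$, and put $X=V^\circ[1/t]\otimes_Rk\in\Ccal_k^I$. There is an equivariant surjection $X\otimes_kA_k\to M$. Together with Lemma~\ref{lem:simple}(1), this gives the second assertion.

Let $\langle X\rangle$ be the category of subquotients of powers of $X$. It has a projective generator, by a result of Gabber which holds in any $k$-linear abelian category with objects of finite length and finite-dimensional Hom spaces (\cite[Proposition 2.14]{Del}). Let $P$ be the projective cover in $\langle X\rangle$ of a simple object $S$.

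On modules which are unions of objects of $\langle X\rangle$, the functor $\Hom(P,-)$ is exact and commutes with direct sums. Therefore
$$\Hom(P,M\otimes_{A_k}Q)=\Hom(P,M)\otimes_{A_k}Q$$
for every $A_k$-module $Q$. Since $M$ is flat over $A_k$, so is $\Hom(P,M)$. It is also a quotient of $\Hom(P,X)\otimes_kA_k$, hence finite projective. Its rank at $x$ is the multiplicity of $S$ in $V_x^I[1/t]$.
\end{proof}

\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item If $x,x'$ are $k$-points of the same connected component of $\Spec(A\otimes_Rk)$, then the Jordan--H\"older factors of the $(\phi,\Gamma)$-modules $V_x[1/t]$ and $V_{x'}[1/t]$ agree up to unramified twists.
\item Suppose that $R\subset A$ are domains. There are a domain $A'$ \'etale over $A$, a subalgebra $R'\subset A'$ \'etale over $R$, families $W_i$ over $R'$, units $a_i\in A'^\times$, and a filtration of $V_{A'}$ whose graded pieces are families, such that $(\gr_iV_{A'})[1/t]\cong W_{i,A'}(a_i)[1/t]$.
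\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{prop:constant} and Lemma~\ref{lem:stabilize}, the two modules have the same semisimplification in $\Ccal_k^\dagger$. By Lemma~\ref{lem:clifford}, an irreducible $(\phi,\Gamma)$-module is multiplicity free in $\Ccal_k^\dagger$, and any one of its simple constituents determines it up to twist. This proves (1).

(2) Let $\Omega$ be an algebraic closure of $\Frac A$, and let $k\subset\Omega$ be the algebraic closure of $\Frac R$. The field $\Omega$ is the filtered union of its \'etale $A$-subalgebras, and we may replace $A$ by any of them.

We first spread out a $(\phi,\Gamma)$-submodule $W\subset V_\Omega[1/t]$. Suppose that it is defined on $(0,s]$, and put $I_0=[s/q,s]$. After enlarging $A$, the submodule $W^{I_0}$ is defined over $F=\Frac A$. Two subobjects which agree on a subinterval are equal. So every $W^I$ is stable under $\Gal(\Omega/F)$, and is defined over $F$.

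Put $V_1^I=V^I\cap W^I$. These finite modules are compatible with restriction and $\phi^*$, by flatness. The module $(V^{I_0}/V_1^{I_0})\otimes_AF$ is projective after inverting $t$ and has no $t$-torsion. Since $B_F^{I_0}/t$ is a product of fields, it is projective. Hence $V^{I_0}/V_1^{I_0}$ is projective after inverting one element of $A$. By Frobenius the same holds on each $I_0/q^j$, and by faithful flatness it holds on every interval. Applying this to a Jordan--H\"older series, we may assume that $V_\Omega[1/t]$ is irreducible.

Choose $I=[r,s]$ as in Lemma~\ref{lem:clifford}(2), applied over $\Omega$. Since $V_\Omega^I[1/t]$ is semisimple, Proposition~\ref{prop:constant} gives $V_\Omega^I[1/t]\cong X\otimes_k\Omega$ with $X\in\Ccal_k^I$. This isomorphism is defined over a finitely generated $k$-subalgebra of $\Omega$ containing $A$. Specializing at a $k$-point of that algebra gives a map $x\colon A\to k$ of $R$-algebras with $V_x^I[1/t]\cong X$.

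The image of $x$ lies in an \'etale $R$-subalgebra $R'\subset k$. Put $W_1=V\otimes_{A,x}R'$. Then Lemma~\ref{lem:clifford}(2) gives $V_\Omega[1/t]\cong W_{1,\Omega}(a)[1/t]$ for some $a\in\Omega^\times$. On one interval $[s'/q,s']$, this isomorphism and its inverse are defined over an \'etale $A$-algebra $A'\supset R'[a^{\pm1}]$. By Frobenius and gluing, they are defined over $A'$ on all intervals in $(0,s']$.
\end{proof}

\section{Turning discs}\label{sec:discs}

In the rest of the paper $n\geq2$. The coefficient field $L$ is a finite extension of $K_0$ containing $K_0'$ and the conjugates of $K$. We enlarge it whenever convenient.

\subsection{A covering of the annulus}

\begin{construction}\label{con:choices}
Let $\delta_1,\dots,\delta_n\colon G_K\to L^\times$ be any continuous characters, with associated modules $D_1^0,\dots,D_n^0$. We make four choices, in order.
\begin{enumerate}
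\item Choose $w_1,\dots,w_n\in L$ such that the differences $w_{ij}=w_i-w_j$ for $i<j$ span pairwise distinct $\Qp$-lines.
\item Choose $s\notin p^\Zbb$ such that the $D_i^0$ are defined on $(0,s]$, and such that the constant value of $|t|$ on $\Sp B^{[s,s]}$ lies in none of the sets $p^\Zbb|w_{ij}|$. This is possible because that value is strictly monotone in $s$. Put $Y=\Sp B_L^{[s/q,s]}$. It is a disjoint union of annuli permuted transitively by $\Gamma$. Its two \emph{ends} are the loci given by $[s,s]$ and $[s/q,s/q]$. Choose a basis $e_i$ of $D_i^0$ on $Y$, and write $\nabla e_i=g_ie_i$.
\item For small $\rho<1$, the group $\Gbb=\{|z-1|\leq\rho\}\subset\Gbb_m^{\an}$ acts on $Y$ through $\exp(\log(z)\nabla)$. This action commutes with $\Gamma$, and $t(zy)=z\,t(y)$. Moreover $\Gbb(\Qp)$ acts as an open subgroup of $\Gamma$, via $\chi$. Fix such a $\rho\in p^\Qbb\setminus p^\Zbb$, so small that $|g_i|\leq\rho^{-1}$ and that the sets $w_{ij}\Qp^\times\Gbb$ for $i<j$ are pairwise disjoint.
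\item Put $\alpha_i=p^{-l}w_i$ and $\alpha_{ij}=\alpha_i-\alpha_j$. Choose $l$ so large that, for $i\neq j$, the number $|\alpha_{ij}|$ exceeds $\rho^{-2}$ and the absolute values of the Sen weights of all the $\delta_k$. Choose characters $\eta_i\colon\Gamma\to L^\times$ equal to $\chi^{\alpha_i}$ near $1$.
\end{enumerate}
Let $D_i$ be the module attached to $\delta_i\eta_i$. It is $D_i^0$ with the $\Gamma$-action twisted by $\eta_i$, so it is defined on $(0,s]$. Put $D_{ij}=D_i\otimes D_j^{-1}$.
\end{construction}

For $i\neq j$, no Sen weight of $D_{ij}$ is an integer. Hence, for every $a\in L^\times$,
\begin{equation}\label{eq:cohomology}
H^0(D_{ij}(a))=H^2(D_{ij}(a))=0,\qquad\dim H^1(D_{ij}(a))=d.
\end{equation}

For $m\geq0$, let $Y_m=\Sp B_L^{[s/q^{m+1},s/q^m]}$. The map $\phi^m$ gives a finite \'etale covering $Y_m\to Y$. For an affinoid subdomain $W\subset Y$ we write $W_m$ for its preimage. Then
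\begin{equation}\label{eq:decomposition}
\Ocal(W_m)=\bigoplus_{0\leq\nu<q^m}[\varepsilon]^\nu\phi^m\Ocal(W).
\end{equation}
We give this ring the norm $\|\sum[\varepsilon]^\nu\phi^m(h_\nu)\|=\max|h_\nu|$. It is submultiplicative, and the pullback $\Ocal(W_m)\to\Ocal(W_{m+1})$ is an isometry. We trivialize $D_i$ on $Y_m$ by $\phi^m(e_i)$. Since $\nabla[\varepsilon]=t[\varepsilon]$ and $\phi(t)=qt$, the operator $\nabla$ acts on the $\nu$th summand of $D_{ij}(W_m)$ as
\begin{equation}\label{eq:operator}
(\nabla+g_i-g_j)+(\alpha_{ij}+\beta t)\colon\Ocal(W)\to\Ocal(W),\qquad\beta=\nu/q^m.
\end{equation}
The second term will dominate the first, except near its zeros.

\begin{definition}
A \emph{turning disc of type $\{i,j\}$} is an orbit $\Delta=\Gbb y$, where $c=t(y)$ lies in $w_{ij}\Qp^\times$. The function $t$ identifies $\Delta$ with the disc $|t-c|\leq\rho|c|$. Its \emph{boundary} $\partial\Delta$ is the locus $|t-c|=\rho|c|$ in $\Delta$, and its \emph{interior} is $\Delta\setminus\partial\Delta$.
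\end{definition}

Since $t$ is \'etale, $\Delta$ is a connected component of $t^{-1}(c\Gbb)$, hence an affinoid subdomain. Since $\rho\notin p^\Zbb$, the boundary does not depend on the choice of $y$. Distinct turning discs are disjoint, each has only one type, and none meets the ends of $Y$.

Fix an integer $m$, which we may take as large as we wish. Let $\mathscr D$ be the finite $\Gamma$-stable set of turning discs with $|c|\geq|q^m\alpha_{ij}|$, where $\{i,j\}$ is the type. Let $U\subset Y$ be the complement of their interiors. Then $U$ and the discs in $\mathscr D$ form an affinoid covering of $Y$. An \emph{orbit} $\ofrak$ will mean the union of the discs in a $\Gamma$-orbit in $\mathscr D$; it meets every component of $Y$. A \emph{circle} will mean an end of $Y$, or $\partial\Delta$ with $\Delta\in\mathscr D$.

\begin{lemma}\label{lem:connected}
For every $m'\geq0$, the intersection of $U_{m'}$ with each component of $Y_{m'}$ is geometrically connected. For $\Delta\in\mathscr D$, every component of $\Delta_{m'}$ meets $(\partial\Delta)_{m'}$, and its ring of functions is a principal ideal domain.
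\end{lemma}

\begin{proof}
The coordinate $\varpi$ is a unit on the disc $\Delta=\Gbb y$. So $\Delta$ is a disc for this coordinate, contained in the residue class $|\varpi/\varpi(y)-1|<1$. Because $|\phi(\varpi)/\varpi^q-1|<1$, the preimage of this class in $Y_{m'}$ is geometrically again such a class. In it, the preimage of the interior of $\Delta$ is defined by one strict inequality, so it is a finite union of open discs. Removing such discs from an annulus leaves it connected.

The second assertion holds because $\Delta_{m'}$ is finite \'etale over $\Delta$ and is an affinoid subdomain of an annulus.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $i\neq j$.
\begin{enumerate}
\item The operator $\nabla$ is bijective on $D_{ij}(U_m)$, and on $D_{ij}(C_{m'})$ for every circle $C$ and every $m'$. In both cases $\|\nabla^{-1}\|\leq\rho$.
\item For an orbit $\ofrak$, the cokernel of $\nabla$ on $D_{ij}(\ofrak_m)$ is finite-dimensional, and it vanishes unless $\ofrak$ has type $\{i,j\}$. Its space of $\Gamma$-invariants $H_{ij}(\ofrak)$ has dimension at most $1$.
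\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_{ij}$. The affinoid $U$, the circles and the turning discs are stable under the open disc $\{|z-1|<\rho\}\subset\Gbb$. We have $(\nabla h)(y)=\frac{d}{dz}h(zy)|_{z=1}$. By Cauchy's estimate, the first term of \eqref{eq:operator} therefore has norm at most $\rho^{-1}$ on each of these sets.

(1) Let $\beta\in\Qp^\times$ and $c=-\alpha/\beta$. A point at which $|\alpha+\beta t|<\rho|\alpha|$ satisfies $|t-c|<\rho|c|$, so it lies in the interior of a turning disc. If $\beta\in q^{-m}\Zbb$, this disc belongs to $\mathscr D$. Hence in both cases, and also for $\beta=0$, we have $|\alpha+\beta t|\geq\rho|\alpha|>\rho^{-1}$ everywhere. A geometric series inverts \eqref{eq:operator}.

(2) Let $\Delta\subset\ofrak$ be a disc. The linear function $u=\alpha+\beta t$ has norm greater than $\rho^{-1}$ on $\Delta$. If $u$ has no zero on $\Delta$, then \eqref{eq:operator} is bijective as before. Otherwise $\Delta$ has type $\{i,j\}$, and the map
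$$L\oplus\Ocal(\Delta)\to\Ocal(\Delta),\qquad(\lambda,h)\mapsto\lambda+uh$$
is a bijective isometry for the norm $\max(|\lambda|,|u||h|)$. It remains bijective after adding the first term of \eqref{eq:operator}. So the cokernel of \eqref{eq:operator} is a line.

Thus the cokernel on $D_{ij}(\Delta_m)$ is a sum of lines, indexed by those $\nu\neq0$ for which $-q^m\alpha/\nu\in t(\Delta)$. The ratio of two such indices lies in $\Gbb(\Qp)$. An element $\gamma$ of the corresponding subgroup of $\Gamma$ preserves $\Delta$, and it maps the $\nu$th summand to the summand with index $\chi(\gamma)\nu\bmod q^m$. Hence $\Gamma$ permutes all the lines attached to $\ofrak$ transitively, and the invariants have dimension at most $1$.
\end{proof}

\subsection{Localization of extension classes}
Let $\Delta\in\mathscr D$ and $m'\geq0$. For $h=\sum[\varepsilon]^\nu\phi^{m'}(h_\nu)\in\Ocal((\partial\Delta)_{m'})$, we define $\res_\Delta(h)$ to be the residue of $h_0\,dt/t$, computed from its Laurent expansion in $t-c$. This linear form is compatible with increasing $m'$ and with the action of $\Gamma$. It vanishes on $\Ocal(\Delta_{m'})$ and on the image of $\nabla$. If $\Lambda$ is a finite local $L$-algebra and $u$ is a unit of $\Ocal((\partial\Delta)_{m'})\otimes_L\Lambda$, then
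\begin{equation}\label{eq:dlog}
\res_\Delta(\nabla u/u)\in\Qbb.
\end{equation}
Indeed, $q^{m'}h_0$ is the trace of $h$. So the left side is $q^{-m'}$ times the residue of $d\log\operatorname{Nm}(u)$ on $\partial\Delta$, and this residue is an integer.

\begin{lemma}\label{lem:pairing}
For $h\in D_{ij}(\Delta_m)$ and $h'\in D_{ji}(\Delta_m)$, put
$$\langle h,h'\rangle_\Delta=\res_\Delta(h\cdot\nabla^{-1}h'),$$
where $\nabla^{-1}$ is taken on $(\partial\Delta)_m$. Then $\langle h,h'\rangle_\Delta=-\langle h',h\rangle_\Delta$, and this defines a perfect pairing between the cokernels of $\nabla$. If $\Delta\subset\ofrak$, it induces a perfect pairing $H_{ij}(\ofrak)\times H_{ji}(\ofrak)\to L$ which is independent of $\Delta$.
\end{lemma}

\begin{proof}
Antisymmetry follows from $\res_\Delta\nabla(\nabla^{-1}h\cdot\nabla^{-1}h')=0$. Testing against $h=[\varepsilon]^{-\nu}\phi^m(t(t-c)^k)$ for $k\geq0$, we see that $h'$ pairs to zero with everything exactly when $\nabla^{-1}h'$ extends to $\Delta_m$. So the pairing of cokernels is well defined and perfect.

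Summing over the discs of $\ofrak$ gives a perfect $\Gamma$-invariant pairing of the cokernels on $\ofrak_m$. An open subgroup of $\Gamma$ acts trivially on these, since it acts by exponentials of $\nabla$. Hence the invariants are perfectly paired as well. On invariants, all discs contribute equally.
\end{proof}

Let $a\in L^\times$. Write $H^1_m(D_{ij}(a))\subset H^1(D_{ij}(a))$ for the subspace of classes of extensions $E$ of the trivial module by $D_{ij}(a)$ which are defined on $(0,s/q^m]$. If $e\in E(Y_m)$ lifts $1$, then $\nabla e$ has a class in each $H_{ij}(\ofrak)$, and this class is independent of $e$.

\begin{proposition}\label{prop:localization}
This construction gives an isomorphism
$$H^1_m(D_{ij}(a))\xrightarrow{\sim}\bigoplus_\ofrak H_{ij}(\ofrak).$$
For $m$ sufficiently large, exactly $d$ orbits satisfy $H_{ij}(\ofrak)\neq0$, and the same orbits satisfy $H_{ji}(\ofrak)\neq0$.
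\end{proposition}

\begin{proof}
The construction is linear for Baer sums. If $E$ splits after shrinking the interval, then $\phi^k(\nabla e)\in\nabla D_{ij}(Y_{m+k})$ for some $k$. Projecting to the summand $\phi^kD_{ij}(Y_m)$ gives $\nabla e\in\nabla D_{ij}(Y_m)$. So the map is well defined.

Suppose that all the classes of $E$ vanish. Then $1$ has a horizontal lift on each $\ofrak_m$. By Lemma~\ref{lem:estimate}(1), it also has one on $U_m$, and horizontal lifts are unique on $U_m$ and over the circles. They therefore glue to a unique horizontal lift $e$ on $Y_m$. By uniqueness, $e$ is $\Gamma$-invariant and agrees with $\phi(e)$ on $Y_m\cap Y_{m+1}$. Its Frobenius translates split $E$. This proves injectivity.

Let $h\in D_{ij}(\ofrak_m)$ represent an element of $H_{ij}(\ofrak)$. Take the split extension $D_{ij}(a)\oplus\Ocal e$ on $U_m$ and on the other orbits. Glue it to $D_{ij}\oplus\Ocal e'$ on $\ofrak_m$ by $e'=e+\nabla^{-1}h$. Since the class of $h$ is invariant, $(\gamma-1)e'=\nabla^{-1}(\gamma-1)h$ extends to $\ofrak_m$. So $\Gamma$ acts continuously on the glued bundle. Keeping the Frobenius at the ends, we get an extension defined on $(0,s/q^m]$ with $\nabla e'=h$. This proves surjectivity.

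The last assertion follows from \eqref{eq:cohomology}, Lemma~\ref{lem:estimate}(2) and Lemma~\ref{lem:pairing}.
\end{proof}

From now on $m$ is this large. We call these orbits, and their discs, \emph{active}. There are $N=dn(n-1)/2$ active orbits. A subset $S\subset\{1,\dots,n\}$ \emph{separates} a disc of type $\{i,j\}$ if it contains exactly one of $i$ and $j$. Every proper nonempty $S$ separates an active disc in each component of $Y$.

\subsection{Diagonalization and residues}
Let $M_0$ be the diagonal matrix of $\nabla$ on $\bigoplus D_i(Y_m)$. Let $\Ball$ be a closed polydisc. Consider a free module $\Ncal$ on $Y_m\times\Ball$ on which $\nabla$ acts, in a given basis, with matrix
\begin{equation}\label{eq:perturbation}
M_0+P,\qquad\|P\|\leq1.
\end{equation}
We use the same letters for the pullbacks of $\Ncal$ and of its submodules to levels $m'\geq m$. If $\Ncal$ comes from a family, Frobenius identifies this pullback with the restriction of the family to $Y_{m'}$.

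\begin{proposition}\label{prop:diagonal}
On $U_m\times\Ball$ there is a basis $\ell_1,\dots,\ell_n$ of $\Ncal$ in which $\nabla$ has matrix $M_0+\operatorname{diag}(\theta_1,\dots,\theta_n)$, with $\|\theta_k\|\leq1$. Over the locus in $\Ball$ where $P=0$, it is the given basis.

Let $\Lambda$ be an affinoid $L$-algebra, let $x,x'\in\Ball(\Lambda)$, and let $m'\geq m$. Every horizontal map $\Ncal_x[1/t]\to\Ncal_{x'}[1/t]$ over $U_{m'}$, or over $C_{m'}$ for a circle $C$, is diagonal in these bases.
\end{proposition}

\begin{proof}
We look for the $\ell_k$ as the columns of $1+X$ with $X$ off-diagonal. Put $\mathsf DX=\nabla X+[M_0,X]$. On the $(i,j)$ entry, $\mathsf D$ is the operator $\nabla$ of $D_{ij}$. With $\theta=\operatorname{diag}(\theta_k)$, we need $\mathsf DX+P+PX=\theta+X\theta$, that is,
\begin{equation}\label{eq:fixed point}
\theta=(P+PX)_{\mathrm{diag}},\qquad X=\mathsf D^{-1}\bigl(X\theta-(P+PX)_{\mathrm{off}}\bigr).
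\end{equation}
By Lemma~\ref{lem:estimate}(1), this is a fixed point equation for a contraction of the ball $\|X\|\leq1$. Its unique solution satisfies $\|X\|\leq\rho<1$ and is compatible with specialization in $\Ball$.

The $(i,j)$ entry of a horizontal map is killed by the sum of the operator $\nabla$ of $D_{ij}$ and the function $\theta_i(x')-\theta_j(x)$. For $i\neq j$ this sum is invertible over $C_{m'}$, by Lemma~\ref{lem:estimate}(1) and the bound $\|\theta_k\|\leq1$. So the entry vanishes there. Taking $C$ to be an end and using Lemma~\ref{lem:connected}, we get the claim for $U_{m'}$.
\end{proof}

Let $\Lcal_k$ be the line spanned by $\ell_k$, and let $\pi_k$ be the projector onto it. For $\Delta\in\mathscr D$ and $S\subset\{1,\dots,n\}$, put
$$\Lcal_S=\bigoplus_{k\in S}\Lcal_k,\qquad\mu_{\Delta,k}=\res_\Delta(\theta_k)\in\Ocal(\Ball),\qquad\mu_{\Delta,S}=\sum_{k\in S}\mu_{\Delta,k}.$$

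\begin{lemma}\label{lem:rational}
Let $\Lambda$ be a finite local $L$-algebra, $x\in\Ball(\Lambda)$ and $m'\geq m$. If $\Lcal_{S,x}$ extends from $(\partial\Delta)_{m'}$ to a $\nabla$-stable subbundle of $\Ncal_x$ on $\Delta_{m'}$, then $\mu_{\Delta,S}(x)\in\Qbb$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:connected}, the determinant of the extension has a basis $v$. Write $\nabla v=hv$ on $\Delta_{m'}$, and $\bigwedge_{k\in S}\ell_k=uv$ on $(\partial\Delta)_{m'}$. Then
$$\sum_{k\in S}\bigl((M_0)_{kk}+\theta_k(x)\bigr)=h+\nabla u/u.$$
Take residues and use \eqref{eq:dlog}.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Suppose that $\Ncal$ comes from a family $V$ over $\Ball$, defined on $(0,s/q^m]$, with $V_0=\bigoplus D_i(a_i)$. Suppose that the basis lifts the chosen bases of the $D_i(Y_m)$, and that the Kodaira--Spencer map $T_0\Ball\to H^1(\End V_0)$ is surjective.

Then there are $2N$ linearly independent linear forms $x_\ofrak,y_\ofrak$ on $T_0\Ball$, indexed by the active orbits, with the following properties. They vanish on vectors whose Kodaira--Spencer class is diagonal. If $\Delta\subset\ofrak$ has type $\{i,j\}$ with $i<j$, then, modulo terms of degree at least $3$,
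$$\mu_{\Delta,i}\equiv x_\ofrak y_\ofrak,\qquad\mu_{\Delta,j}\equiv-x_\ofrak y_\ofrak,\qquad\mu_{\Delta,k}\equiv0\quad(k\neq i,j).$$
In particular, $\mu_{\Delta,S}$ is nonconstant whenever $S$ separates the active disc $\Delta$.
\end{proposition}

\begin{proof}
We have $P(0)=0$. Let $P'$ be the linear part of $P$. By \eqref{eq:fixed point}, the linear part of $X$ is $-\mathsf D^{-1}P'_{\mathrm{off}}$. The entry $P_{kk}$ extends to $\Delta_m$ and so has no residue. Hence
$$\mu_{\Delta,k}\equiv-\sum_{l\neq k}\langle P'_{kl},P'_{lk}\rangle_\Delta.$$
By Lemma~\ref{lem:estimate}(2), only the term with $\{k,l\}=\{i,j\}$ can be nonzero.

For $v\in T_0\Ball$, the class of $P'_{ij}(v)$ is the image, under Proposition~\ref{prop:localization}, of the $(i,j)$ component of the Kodaira--Spencer class of $v$. These classes therefore define a surjection
$$T_0\Ball\to\bigoplus_{i\neq j}\bigoplus_\ofrak H_{ij}(\ofrak).$$
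Let $x_\ofrak,y_\ofrak$ be its coordinates in bases of $H_{ij}(\ofrak)$ and $H_{ji}(\ofrak)$ which pair to $-1$. The claim now follows from Lemma~\ref{lem:pairing}.
\end{proof}

\section{Tori of irreducible $(\varphi,\Gamma)$-modules}

\subsection{The polydisc}
Let $r_0=\bigoplus\delta_i\eta_i$. By \eqref{eq:cohomology} and $H^2(G_K,L)=0$, we have $H^2(G_K,\End r_0)=0$. The completed local ring at $r_0$ of the generic fibre of the framed deformation ring of $\bar r_0$ is the framed deformation ring of $r_0$ (\cite[2.3]{Kis}). So $r_0$ has a polydisc neighborhood $\Ball$ in this generic fibre, with $r_0$ at the origin.

Let $V$ be the family over $\Ball$ attached to the universal representation (\cite{BC}, \cite[Theorem 2.2.17]{KPX}). Then $V_0=\bigoplus D_i$, and the Kodaira--Spencer map at $0$ is surjective. Choose $m$ so large that $V$ and this identification are defined on $(0,s/q^m]$. Lift the basis of $V_0(Y_m)$ to sections of $V$. After shrinking $\Ball$, they form a basis satisfying \eqref{eq:perturbation}. Thus the results of Section~\ref{sec:discs} apply.

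\begin{lemma}\label{lem:projectors}
The projectors $\pi_k$ commute with $\Gamma$, and $\phi(\pi_k)=\pi_k$ on $Y_m\cap Y_{m+1}$.
\end{lemma}

\begin{proof}
Both $\gamma(\pi_k)$ and $\phi(\pi_k)$ are horizontal idempotents, so they are diagonal by Proposition~\ref{prop:diagonal}. Their entries are idempotent functions. These are determined by their restrictions to $0\in\Ball$, where the claim is clear.
\end{proof}

At each of the $d$ embeddings $\sigma$ of $K$, the Sen weights of $V_0$ are distinct. After shrinking $\Ball$, the Sen weights of $V$ are therefore functions $\kappa_{\sigma,i}\in\Ocal(\Ball)$, everywhere distinct for fixed $\sigma$. In each active orbit $\ofrak$, of type $\{i,j\}$ with $i<j$, choose a disc $\Delta$ and put $\mu_\ofrak=\mu_{\Delta,i}$.

\begin{lemma}\label{lem:slice}
After enlarging $L$, there is a locally closed polydisc $\Ball'\subset\Ball$ of dimension $dn+N$ such that:
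\begin{enumerate}
\item the map $(\kappa_{\sigma,i},\mu_\ofrak)\colon\Ball'\to\mathbb{A}^{dn+N}$ is an open immersion;
\item if $S$ separates an active disc $\Delta$, then $\mu_{\Delta,S}$ takes no rational value on $\Ball'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sen weights of a character can be deformed arbitrarily. So the $d\kappa_{\sigma,i}$ are independent on the tangent vectors at $0$ whose Kodaira--Spencer class is diagonal. By Proposition~\ref{prop:quadratic}, the forms $d\kappa_{\sigma,i},x_\ofrak,y_\ofrak$ are then jointly independent. Hence $\bigwedge d\kappa_{\sigma,i}\wedge\bigwedge d\mu_\ofrak$ has the nonzero leading term $\bigwedge d\kappa_{\sigma,i}\wedge\bigwedge d(x_\ofrak y_\ofrak)$. So $(\kappa,\mu)$ is smooth on a dense open subset of $\Ball(\overline{\Qbb}_p)$.

The finitely many functions in (2) are nonconstant, hence open maps on $\overline{\Qbb}_p$-points. Since $\Qp$ is closed and nowhere dense in $\overline{\Qbb}_p$, they all avoid $\Qp$ on a dense open subset. Choose a point in both subsets. Let $\Ball'$ be the image of a section of $(\kappa,\mu)$ through this point, over a sufficiently small polydisc.
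\end{proof}

\subsection{Regluing}
For $1\leq i<n$, fix one active orbit $\ofrak(i)$ of type $\{i,i+1\}$. Let $\Tbb$ be the analytic torus of tuples
$$\tau=\bigl(a_1,\dots,a_n,(b_\ofrak)_{\ofrak\text{ active}}\bigr),\qquad b_{\ofrak(1)}=\dots=b_{\ofrak(n-1)}=1.$$
Its dimension is $N+1$.

\begin{construction}\label{con:twist}
We define a vector bundle on $Y_m\times\Ball'\times\Tbb$ by gluing the pullbacks of $V|_{U_m}$ and of the $V|_{\ofrak_m}$. If $\ofrak$ is active of type $\{i,j\}$ with $i<j$, the transition map from the former to the latter is
$$1+(b_\ofrak-1)\pi_i.$$
For the other orbits it is the identity. At the ends, we replace the Frobenius isomorphism $\phi$ of $V$ by
$$(a_1\pi_1+\dots+a_n\pi_n)\circ\phi.$$
All these maps are $\Gamma$-equivariant, by Lemma~\ref{lem:projectors}. Over each affinoid open subset of $\Ball'\times\Tbb$, they therefore define a family on $(0,s/q^m]$. These families glue to a family $\Vcal$ over $\Ball'\times\Tbb$.
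\end{construction}

The zeros of $t$ lie in $U_m$, so $\Vcal_{x,\tau}$ has the same Sen polynomial as $V_x$. The determinants of the transition maps are constants, which extend over the discs. Hence
\begin{equation}\label{eq:det}
\det\Vcal_{x,\tau}\cong(\det V_x)(a_1\cdots a_n).
\end{equation}

\begin{proposition}\label{prop:fibres}
Let $L'/L$ be a finite extension, and let $x\in\Ball'(L')$.
\begin{enumerate}
\item For $\tau\in\Tbb(L')$, the module $\Vcal_{x,\tau}$ has no proper nonzero saturated submodule.
\item Let $\Lambda$ be $L'$ or $L'[\epsilon]/\epsilon^2$, and let $\tau,\tau'\in\Tbb(\Lambda)$. If $\Vcal_{x,\tau}[1/t]\cong\Vcal_{x,\tau'}[1/t]$, then $\tau=\tau'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rational} and~\ref{lem:slice}(2), we have the following.
\begin{itemize}
\item[$(*)$] If $S$ separates an active disc $\Delta$, then for no $m'\geq m$ does $\Lcal_{S,x}$ extend to a $\nabla$-stable subbundle of $V_x$ on $\Delta_{m'}$.
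\end{itemize}

(1) Let $W$ be a saturated submodule, and choose $m'\geq m$ such that it is defined on $Y_{m'}$. On each component of $U_{m'}$, the $\Lcal_{k,x}[1/t]$ are simple modules with connection. They are pairwise non-isomorphic by Proposition~\ref{prop:diagonal}. So $W=\Lcal_{S,x}$ on that component for some $S$. The set $S$ is the same for all components, because $\Gamma$ permutes them transitively (Lemma~\ref{lem:connected}). The transition maps preserve $\Lcal_S$, so $W$ provides an extension of $\Lcal_{S,x}$ over every disc. By $(*)$, the set $S$ is empty or everything.

(2) Let $F$ be an isomorphism, defined on $Y_{m'}$. It is diagonal on $U_{m'}$ by Proposition~\ref{prop:diagonal}. Its entries are horizontal and $\Gamma$-invariant. By Lemma~\ref{lem:connected}, we get $F=\sum c_k\pi_k$ with $c_k\in\Lambda^\times$. Compatibility with Frobenius gives $a'_kc_k=c_ka_k$, so $a_k=a_k'$.

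Let $\ofrak$ be active of type $\{i,j\}$ with $i<j$. On $\ofrak_{m'}$, the map $F$ is a horizontal endomorphism $F_\ofrak$ of $V_x\otimes\Lambda$. Over the boundaries it equals $\sum c_k'\pi_k$, where $c_i'=c_ib'_\ofrak/b_\ofrak$ and $c'_k=c_k$ for $k\neq i$.

Suppose that $c_i'\neq c_j'$. Choose an $L'$-linear form $\lambda\colon\Lambda\to L'$ with $\lambda(c_i')\neq\lambda(c_j')$. The kernel of $\lambda(F_\ofrak)-\lambda(c_j')$ is a $\nabla$-stable subbundle of $V_x$ on $\ofrak_{m'}$. It extends $\Lcal_{S,x}$ for $S=\{k:\lambda(c_k')=\lambda(c_j')\}$, contrary to $(*)$.

Therefore $b'_\ofrak/b_\ofrak=c_j/c_i$ for every active orbit. The orbits $\ofrak(i)$ show that all the $c_k$ are equal. Hence $b_\ofrak=b'_\ofrak$ for all $\ofrak$.
\end{proof}

\begin{theorem}\label{thm:tori}
The family $\Vcal$ over $\Ball'\times\Tbb$ has all the properties stated in Theorem~\ref{thm:B}. The subtorus in \textup{(3)} is given by $a_1\cdots a_n=1$.
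\end{theorem}

\begin{proof}
Absolute irreducibility and property (2) follow from Proposition~\ref{prop:fibres}, since the Sen polynomial does not depend on $\tau$.

We show that the Kodaira--Spencer map is injective at each $L'$-point $(x,\tau)$. Let $(x',\tau')$ be a tangent vector there, and suppose that $\Vcal_{x',\tau'}$ is the trivial deformation. Its Sen polynomial is then constant and has simple roots at each embedding, so $\kappa_{\sigma,i}(x')=\kappa_{\sigma,i}(x)$.

For large $m'$, the trivialization is diagonal on each $(\partial\Delta)_{m'}$, by Proposition~\ref{prop:diagonal}. Hence $\theta_k(x')-\theta_k(x)$ has the form $\nabla u/u$. By \eqref{eq:dlog}, the nilpotent element $\mu_\ofrak(x')-\mu_\ofrak(x)$ is rational, so it vanishes. Lemma~\ref{lem:slice}(1) now gives $x'=x$, and Proposition~\ref{prop:fibres}(2) gives $\tau'=\tau$.

Put $D=\Vcal_{x,\tau}$. Since $D$ is absolutely irreducible, $H^0(\End D)=L'$. A nonzero map $D\to D\otimes\chi$ would be injective, and its determinant would give a nonzero element of $H^0(G_K,\chi^n)$. So $H^2(\End D)=0$, and
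$$\dim H^1(\End D)=dn^2+1=(dn+N)+(N+1).$$
Thus the Kodaira--Spencer map is bijective.

Finally, suppose that $a_1\cdots a_n=1$. By \eqref{eq:det}, we have $\det D\cong\det V_x$, which has slope $0$. By Kedlaya's slope filtration theorem (\cite{Ked}), the irreducible module $D$ is pure, hence \'etale. So it comes from a representation of $G_K$ (\cite{CC,Ked}), which is absolutely irreducible because $D$ is.
\end{proof}

\begin{remark}
Fix $x\in\Ball'(L')$, set all $b_\ofrak=1$, and let $A=L'[a_1^{\pm1},\dots,a_n^{\pm1}]$. Construction~\ref{con:twist} gives a free $B_A^I$-module on each interval $I=[s/q^{j+1},s/q^j]$ with $j\geq m$, together with gluing isomorphisms defined over $A$. The unramified twists of a fibre are obtained by scaling all the $a_k$ equally. So, by Proposition~\ref{prop:fibres} and Theorem~\ref{thm:structure}(1), these data do not come from a family over $A$. Thus Definition~\ref{def:family} is not local on the curve.
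\end{remark}

\section{Non-representability of the modified stack}

We keep the modules $D_i$ of Construction~\ref{con:choices}. Consider the family
$$\Vsp=D_1(a)\oplus D_2\oplus\dots\oplus D_n$$
over $L[a^{\pm1}]$. By \eqref{eq:cohomology}, its classical fibres have unobstructed deformations. We call a family \emph{versal} if its completion at each classical point is formally smooth over the deformation functor of the fibre.

\begin{theorem}\label{thm:bounded}
Let $V$ be a versal family over an algebraic-affinoid $L$-algebra $A$. Let $A\to A'\leftarrow L[a^{\pm1}]$ be morphisms of algebraic-affinoid $L$-algebras such that $V_{A'}\cong\Vsp_{A'}$. Then $|a|$ is bounded on the classical points of $A'$.
\end{theorem}

\begin{proof}
Suppose that $|a|$ is unbounded. We will construct a family over a punctured disc with nonzero residues, and then use lattices on long annuli to show that one of these residues vanishes.

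\smallskip\noindent\textbf{Step 1: an arc.}
Embed $\Spec A'$ as a closed subscheme of an affine space over an affinoid algebra, with $a$ as one of the coordinates. Let $Z$ be its closure in the corresponding product of projective lines. Since $Z^{\an}$ is quasi-compact, it has a classical point at which $a=\infty$. Choose a curve through this point which is not contained in the boundary, and normalize it. After enlarging $L$, a local parameter gives a morphism $A'\to L\langle T\rangle[1/T]$ under which $a$ has order $v<0$ at $T=0$. Let $\xi\colon A\to L\langle T\rangle[1/T]$ be the composite. Below we freely shrink the disc and rescale $T$.

\smallskip\noindent\textbf{Step 2: thickening the arc.}
Write $A=L\langle y\rangle[x]/\mathfrak a$, where $x$ and $y$ are tuples of variables. The image of the ring $L\langle y\rangle$ under $\xi$ has poles of bounded order, so it lies in $L\langle T\rangle$. By versality and unobstructedness, $A$ is smooth at the points $\xi(T_0)$ with $T_0\neq0$.

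Working at one such point, choose $F=(F_1,\dots,F_c)$ in $\mathfrak a$ with independent differentials, and $h$ with $h\mathfrak a\subset(F)$ and $\xi(h)\neq0$. Divide the variables $(x,y)$ into two groups $(u,w)$ so that $J=\xi(\partial F/\partial w)$ is a square matrix with nonzero determinant. After shrinking, $J$ is invertible over $L\langle T\rangle[1/T]$. Substitute
$$u=\xi(u)+T^{2l}z,\qquad w=\xi(w)+T^lw'.$$
For large $l$, Taylor's formula turns $T^{-l}J^{-1}F=0$ into an equation $w'=T\,H(T,z,w')$, where the entries of $H$ lie in the ideal $(z,w')$ of $L\langle T,z,w'\rangle$. After shrinking, the contraction principle gives a solution $w'(T,z)$ with $w'(T,0)=0$.

The resulting map to the domain $L\langle T,z\rangle[1/T]$ kills $F$ but not $h$, so it kills $\mathfrak a$. Pulling back $V$, we obtain a family over $L\langle T,z\rangle[1/T]$, again denoted by $V$. It equals $\Vsp$ on $z=0$. At all but finitely many points $(T_0,0)$, its Kodaira--Spencer map in the $z$-directions is surjective. Both properties survive the substitution $z\mapsto Tz$.

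\smallskip\noindent\textbf{Step 3: nonzero residues.}
Choose $m$ large, and lift the bases of the $D_i(Y_m)$ from $z=0$ to sections of $V$ on $Y_m$. The quotient of $V$ by these sections is killed by a function congruent to $1$ modulo $(z)$. This function becomes a unit after substituting $z\mapsto T^lz$ and shrinking. So we may assume that the sections form a basis. After another such substitution, $\nabla$ has matrix $M_0+P$, where $P$ has entries in the ideal $T\cdot(z)$ of $\Ocal(Y_m)\langle T,z\rangle$ and $\|P\|\leq1$. We apply Proposition~\ref{prop:diagonal} to the $\Ocal(Y_m)\langle T,z\rangle$-lattice $\Ncal$ spanned by this basis.

As in Lemma~\ref{lem:projectors}, we have $\phi(\pi_k)=\pi_k$ on $Y_m\cap Y_{m+1}$. So $\phi(\ell_k)=u_k\ell_k$, where $u_k$ is a unit after inverting $T$. On each component $T$ is a prime element, so $u_k$ is $T^{v_k}$ times a unit of the ring without $1/T$. Setting $z=0$ shows that
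\begin{equation}\label{eq:slopes}
v_1=v,\qquad v_2=\dots=v_n=0.
\end{equation}

Apply Proposition~\ref{prop:quadratic} on a general slice $T=T_0$. It shows that $\mu_{\Delta,S}(T,z)\neq0$ whenever $S$ separates an active disc $\Delta$. Specialize $z$ to an $L$-point at which these finitely many functions remain nonzero in $L\langle T\rangle$. From now on $V$ is a family over $L\langle T\rangle[1/T]$. The functions vanish at $T=0$, because $P$ does. So there is $e\geq1$ such that, for all these pairs $(\Delta,S)$,
\begin{equation}\label{eq:nonconstant}
\mu_{\Delta,S}\bmod T^e\quad\text{is not constant.}
\end{equation}

\smallskip\noindent\textbf{Step 4: a lattice on a long annulus.}
Put $b=2ne$ and $I=[s/q^{m+b+1},s/q^m]$. By Definition~\ref{def:family}, there is a $\nabla$-stable finite $B^I_{L\langle T\rangle}$-submodule $V^\circ\subset V^I$ with $V^\circ[1/T]=V^I$. We restrict everything to one component of $\Sp B_L^I$ and invert $t$. For $0\leq j\leq b$, let $\Ncal_j$ be the lattice on $Y_{m+j}$ generated by $\phi^j(\Ncal)$. On $U_{m+j}$ it is the sum of the lines $\Lcal_{k,j}$ spanned by the $\phi^j(\ell_k)$.

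On $Y_{m+j}$ we have $T^l\Ncal_j\subset V^\circ\subset T^{-l}\Ncal_j$ for some $l$. On the connected affinoid $U_{m+j}$, the module with connection $T^{-l}\Lcal_{k,j}/T^l\Lcal_{k,j}$ has all its simple constituents isomorphic to $D_k$. The $D_k$ are pairwise non-isomorphic there. So $V^\circ$ is the direct sum of its intersections with the $\Lcal_{k,j}[1/T]$. By the simplicity of $D_k$ and Nakayama's lemma,
$$V^\circ|_{U_{m+j}}=\bigoplus_kT^{c_{k,j}}\Lcal_{k,j}$$
for some integers $c_{k,j}$. Comparing on $Y_{m+j}\cap Y_{m+j+1}$ gives $c_{k,j}=c_{k,j+1}+v_k$.

By \eqref{eq:slopes}, we have $|c_{1,j}-c_{2,j}|\geq ne$ for $j=0$ or for $j=b$. Fix such a $j$. When the $n$ integers $c_{k,j}$ are put in increasing order, two consecutive ones differ by at least $e$. After multiplying $V^\circ$ by a power of $T$, there is thus a proper nonempty set $S$ with
$$c_{k,j}\leq0\quad(k\in S),\qquad c_{k,j}\geq e\quad(k\notin S).$$
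Let $\mathcal F$ be the image of $V^\circ\cap\Ncal_j$ in $\Ncal_j/T^e\Ncal_j$. It is a $\nabla$-stable submodule on $Y_{m+j}$, and its restriction to $U_{m+j}$ is $\Lcal_S\bmod T^e$.

Let $Q$ be the quotient of $\Ncal_j/T^e\Ncal_j$ by $\mathcal F$. For $l<e$, the modules $T^lQ/T^{l+1}Q$ carry connections, so they are locally free. The surjections $Q/TQ\to T^lQ/T^{l+1}Q$ are bijective on $U_{m+j}$, hence everywhere. Therefore $Q$ is locally free over $\Ocal\otimes L[T]/T^e$, and $\mathcal F$ is a subbundle.

Choose an active disc $\Delta$ separated by $S$ such that $\Delta_{m+j}$ lies in our component. Lemma~\ref{lem:rational}, with $\Lambda=L[T]/T^e$, shows that $\mu_{\Delta,S}\bmod T^e$ is rational. This contradicts \eqref{eq:nonconstant}.
\end{proof}

\begin{corollary}\label{cor:no atlas}
For $n\geq2$, the stack $\Xmod$, formed with the analytic or the \'etale topology, admits no formally smooth epimorphism from a disjoint union of algebraic-affinoid spaces.
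\end{corollary}

\begin{proof}
We use only two properties of the topology: coverings consist of formally smooth maps, and they have finite refinements which are surjective on classical points.

Suppose that there is such an epimorphism, and extend scalars to $L$. After passing to a covering of its source, it is given by versal families over algebraic-affinoid algebras $A_\lambda$. The family $\Vsp$ is locally pulled back from these. So $L[a^{\pm1}]$ has a finite covering by algebras $A'_j$, each of which satisfies the hypothesis of Theorem~\ref{thm:bounded} for some $A_\lambda$. It follows that $|a|$ is bounded on $\overline{\Qbb}_p^\times$, which is absurd.
\end{proof}

\begin{thebibliography}{Mik26b}

\bibitem[Ber02]{Ber} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[BC08]{BC} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008), 303--337.

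\bibitem[Che13]{Che} G.~Chenevier, \emph{Sur la densit\'e des repr\'esentations cristallines de $\Gal(\overline{\Qbb}_p/\Qp)$}, Math. Ann. \textbf{355} (2013), 1469--1525.

\bibitem[CC98]{CC} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

\bibitem[Del90]{Del} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

\bibitem[DR77]{DR} B.~Dwork and P.~Robba, \emph{On ordinary linear $p$-adic differential equations}, Trans. Amer. Math. Soc. \textbf{231} (1977), 1--46.

\bibitem[EGH]{EGH} M.~Emerton, T.~Gee and E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.

\bibitem[Gol86]{Gol} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

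\bibitem[Ked04]{Ked} K.~Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. \textbf{160} (2004), 93--184.

\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014), 1043--1115.

\bibitem[Kis09]{Kis} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009), 1085--1180.

\bibitem[Liu08]{Liu} R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008), rnm150.

\bibitem[Mik24]{Mik24} Y.~Mikami, \emph{$(\varphi,\Gamma)$-modules over relatively discrete algebras}, arXiv:2409.14145.

\bibitem[Mik26a]{Mik26a} Y.~Mikami, \emph{The $p$-adic monodromy theorem over algebraic-affinoid algebras}, arXiv:2604.12280.

\bibitem[Mik26b]{Mik26b} Y.~Mikami, \emph{Geometric properties of the analytic Emerton--Gee stack}, arXiv:2610.38115.

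\bibitem[RJRC]{RJRC} J.~Rodrigues Jacinto and J.~E.~Rodr\'{\i}guez Camargo, \emph{Solid locally analytic representations}, arXiv:2305.03162.

\bibitem[WE18]{WE} C.~Wang-Erickson, \emph{Algebraic families of Galois representations and moduli spaces}, Math. Ann. \textbf{371} (2018), 1615--1681.

\bibitem[Was65]{Was} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
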